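\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ow}{\overline{\omega}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Sharp dependence on the exponent for the generalized surface quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how solutions of the generalized SQG equation with velocity $u=\nabla^\perp(-\Delta)^{-1+\alpha}\omega$ depend on $\alpha$. For every $\alpha_0\in[0,1)$ and data in $H^s$ with $s>1+2\alpha_0$, we show that a compact existence interval for $\alpha_0$ is also one for all nearby $\alpha$. The solution is Lipschitz in $\alpha$ with values in $H^{s-1}$, and converges in $H^\sigma$, $s-1<\sigma\le s$, at the rate $o(|\alpha-\alpha_0|^{s-\sigma})$. All these rates are optimal. A low-frequency condition is needed only at $\alpha_0=0$, where it cannot be dropped. We also prove that, as $\alpha\to0$, the lifespan is at least $\frac{\pi}{\osc\omega_0}\log\frac1\alpha-C$. The same bound holds on the half-plane. There it is attained, up to an additive constant, by a fixed smooth datum.
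\end{abstract}

\section{Introduction and Main Results}

This paper concerns the family of active scalar equations
\begin{equation}\label{SQG}\tag{SQG}
\left\{\begin{aligned}
&\omega_t+u\cdot\nabla\omega=0,\qquad (x,t)\in\R^2\times\R^+,\\
&u=U_\alpha\omega:=\nabla^\perp(-\Delta)^{-1+\alpha}\omega,\\
&\omega|_{t=0}=\omega_0,
\end{aligned}\right.
\end{equation}
where $0\le\alpha<1$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Away from the origin, the kernel of $U_\alpha$ is
\begin{equation}\label{kernel}
K(z)=k\,\frac{(z_2,-z_1)}{|z|^{2+2\alpha}},\qquad k=k(\alpha)=\frac{4^\alpha\,\Gamma(1+\alpha)}{2\pi\,\Gamma(1-\alpha)}.
\end{equation}
The family contains the Euler equation ($\alpha=0$) and the surface quasi-geostrophic equation ($\alpha=\frac12$, see \cite{CMT}). At $\alpha=1$ the nonlinearity vanishes. We write $\omega^\alpha$ for the solution and $T^*_\alpha$ for its lifespan.

The problem is locally well-posed in $H^s$ for $s>1+2\alpha$ (see \cite{CCCGW,HKZ} for $\alpha>\frac12$). For $0<\alpha<1$ it is ill-posed just below this index \cite{CLM}. Whether such solutions can blow up on $\R^2$ is open. On the half-plane, blow-up for small $\alpha>0$ was proved for patches in \cite{KRYZ}, and for smooth data by Zlato\v s \cite{Z1}; see also \cite{JKY}.

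Formal expansions in $\alpha$ go back to Ohkitani \cite{Oh}. Yu, Zheng and Jiu \cite{YZJ} proved, for exponents in $[0,\frac12]$, that if $\omega^{\alpha_0}$ exists on $[0,T]$, then so does $\omega^\alpha$ for $\alpha$ near $\alpha_0$. Kumar \cite{Ku} recently treated $[\frac12,1)$. For $\omega_0\in H^s$ and $h=|\alpha-\alpha_0|$, these two papers bound $\|\omega^\alpha-\omega^{\alpha_0}\|_{H^{s-1}}$ as follows.
\begin{center}
\begin{tabular}{llll}
exponent & rate & hypotheses & \\ \hline
$\alpha_0=0$ & $h|\log h|$ & $s>3$, $\omega_0\in L^q$ for some $q<2$ & \cite{YZJ}\\
$0<\alpha_0<1/2$ & $h^{1-2\alpha_0}$ & $s>3$ & \cite{YZJ}\\
$\alpha\uparrow1/2$ & $h\log^2h$ & $s>3$ and $\omega_0\in L^1$, or $s>4$ & \cite{YZJ}\\
$\alpha\downarrow1/2$ & $h|\log h|$ & $s>4$, $\omega_0\in L^1$ & \cite{Ku}\\
$1/2<\alpha_0<1$ & $h^{2-2\alpha_0}$ & $s>4$ & \cite{Ku}
\end{tabular}
\end{center}
Chen, Guo and Tian \cite{CGT} improved the results of \cite{YZJ} on the approximation of the SQG equation, working in Besov spaces. The limit $\alpha\to1$ is studied, for a variant of the equation, in \cite{CJNO}. At the other end, \cite{YZJ} deduces that $T_\alpha^*$ is unbounded as $\alpha\to0$, without a rate.

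Our aim is to find the optimal rate of convergence in the whole range, and the rate at which $T^*_\alpha$ diverges. Put $B_\alpha(f,g)=U_\alpha f\cdot\nabla g$. With $f=\frac12(\omega^\alpha+\omega^{\alpha_0})$, the difference $\ow=\omega^\alpha-\omega^{\alpha_0}$ solves
\begin{equation}\label{diff}
\ow_t+B_\alpha(f,\ow)+B_\alpha(\ow,f)=-(B_\alpha-B_{\alpha_0})(\omega^{\alpha_0},\omega^{\alpha_0}).
\end{equation}
We estimate the two bilinear terms on the left together, by symmetrizing their Fourier symbol. On the right we differentiate the symbol in $\alpha$. The value $\alpha=\frac12$ then plays no special role.

Fix $\alpha_0\in[0,1)$ and $s>1+2\alpha_0$. If $\alpha_0>0$, let $\mu=0$. If $\alpha_0=0$, fix any $\mu\in(0,1)$. For $\sigma\ge0$ set
\[
X^\sigma=H^\sigma(\R^2)\cap\dot H^{-\mu}(\R^2).
\]
Thus $X^\sigma=H^\sigma$ unless $\alpha_0=0$. Solutions on $\R^2$ are taken in $C([0,T^*_\alpha);X^s)$; see Proposition \ref{local}.

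\begin{theorem}\label{th1}
Let $0\le\alpha_0<1$, $s>1+2\alpha_0$, $\omega_0\in X^s$ and $0<T<T^*_{\alpha_0}$. There are $\delta,C>0$, depending only on $\alpha_0,s,\mu,T$ and $\sup_{[0,T]}\|\omega^{\alpha_0}\|_{X^s}$, such that for $\alpha\geq 0$ with $|\alpha-\alpha_0|\le\delta$ we have $T^*_\alpha>T$ and
\begin{equation}\label{lip}
\|\omega^\alpha(t)-\omega^{\alpha_0}(t)\|_{X^{s-1}}\le Ct\,|\alpha-\alpha_0|,\qquad 0\le t\le T.
\end{equation}
Moreover, for $s-1<\sigma\le s$,
\begin{equation}\label{little}
\sup_{0\le t\le T}\|\omega^\alpha(t)-\omega^{\alpha_0}(t)\|_{X^\sigma}=o\big(|\alpha-\alpha_0|^{s-\sigma}\big)\quad\text{as }\alpha\to\alpha_0.
\end{equation}
In particular, $\omega^\alpha\to\omega^{\alpha_0}$ in $C([0,T];H^s)$.
\end{theorem}

Neither estimate can be improved.

\begin{theorem}\label{th2}
Let $0\le\alpha_0<1$ and $s>1+2\alpha_0$, and let $\eta$ be any positive function with $\eta(h)\to0$ as $h\to0+$. There are a compactly supported $\omega_0\in H^s$ and $t_0>0$ such that, for all $0<t\le t_0$ and $s-1<\sigma\le s$,
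\[
\liminf_{h\to0+}\frac{\|\omega^{\alpha_0+h}(t)-\omega^{\alpha_0}(t)\|_{L^2}}{h}>0,\qquad
\limsup_{h\to0+}\frac{\|\omega^{\alpha_0+h}(t)-\omega^{\alpha_0}(t)\|_{H^\sigma}}{\eta(h)\,h^{s-\sigma}}=\infty.
\]
\end{theorem}

The next two theorems concern the lifespan near the Euler equation. We write $\osc f=\sup f-\inf f$.

\begin{theorem}\label{th3}
Let $s>1$ and $0\ne\omega_0\in H^s(\R^2)$. There is $C$ such that, for all small $\alpha>0$, the lifespan of the $H^s$ solution satisfies
\[
T^*_\alpha\ge\frac{\pi}{\osc\omega_0}\log\frac1\alpha-C.
\]
\end{theorem}

On the half-plane $\HH=\{x_2>0\}$, the equation is \eqref{SQG} for the odd extension of $\omega$ in $x_2$. This extension has oscillation $2\|\omega_0\|_{L^\infty}$. Here $T^*_\alpha$ is the lifespan in the well-posedness class of \cite{Z1}, recalled in Proposition \ref{zl}. Let $Q=(0,\infty)^2$.

\begin{theorem}\label{th4}
Let $0\ne\omega_0\in W^{1,\infty}(\HH)\cap L^1(\HH)$.

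{\rm(i)} There is $C$ such that $T^*_\alpha\ge\dfrac{\pi}{2\|\omega_0\|_{L^\infty}}\log\dfrac1\alpha-C$ for all small $\alpha>0$.

{\rm(ii)} There is an absolute constant $\eps_0>0$ with the following property. If $\omega_0$ is odd in $x_1$, $0\le\omega_0\le1$ in $Q$, and $\omega_0=1$ on $[\eps_0,1]\times(0,1]$, then
\[
T^*_\alpha=\frac\pi2\log\frac1\alpha+O(1)\quad\text{as }\alpha\to0+.
\]
\end{theorem}

\begin{remark}
If $\omega_0\in H^s\cap L^q$ with $1\le q<2$, then $\omega_0\in\dot H^{-\mu}$ for small $\mu>0$. Hence Theorem \ref{th1} improves both the rate and the hypotheses in each line of the table. At $\alpha_0=0$, convergence can fail without a low-frequency condition (Proposition \ref{escape}). We claim no novelty for the local existence theory, or for convergence without a rate in the limit considered in \cite{CGT}.
\end{remark}

\begin{remark}
For the Euler equation, Zlato\v s \cite{Z2} showed that $2/\pi$ is the largest rate of double-exponential gradient growth when $\|\omega_0\|_{L^\infty}=1$, and that data as in Theorem \ref{th4}(ii) attain it. Theorems \ref{th3} and \ref{th4} are the counterparts for $\alpha>0$. Our barrier adapts his idea of a region that shrinks with the flow, which builds on \cite{KS}. We choose its shape and clock so that the error stays bounded up to the blow-up time, uniformly in $\alpha$. We do not prove that Theorem \ref{th3} is sharp for $H^s(\R^2)$ data. That would require solving the blow-up problem on the plane.
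\end{remark}

Section \ref{pre} collects notation and quoted results. Section \ref{nonlin} contains the Fourier estimates, and Section \ref{sing} the velocity estimates for small $\alpha$. The theorems are proved in Section \ref{proofs}.

\section{Preliminaries}\label{pre}

Throughout, $\beta=2\alpha$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, $\Lambda=(-\Delta)^{1/2}$ and $J=(I-\Delta)^{1/2}$. All functions are real. Fix a compact interval $I$, which is a neighbourhood of $2\alpha_0$ in $[0,2)$, and a number $s'\in(s-1,s)$, such that
\begin{equation}\label{I}
\beta+\mu>0,\qquad \beta+2\mu<2,\qquad 1+\beta<s'\qquad\text{for all }\beta\in I.
\end{equation}
The constants in \eqref{weight}, \eqref{CS} and Section \ref{nonlin} are uniform for $\beta\in I$.

We call a weight $p(\xi)=(\langle\xi\rangle/|\xi|)^\mu\, r(|\xi|)$ \emph{admissible} if $r$ is positive and $C^1$, with $0\le tr'(t)\le(s+1)r(t)$. By \eqref{I}, every admissible weight satisfies
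\begin{equation}\label{weight}
|\xi||\nabla p|\le Cp,\qquad |\xi|\,p\ \text{ and }\ |\xi|^{2-\beta}p^2\ \text{ are nondecreasing in }|\xi|.
\end{equation}
Let $\|f\|_{(p)}=\|p\hat f\|_{L^2}$, with scalar product $(\cdot,\cdot)_{(p)}$. The choice $r(t)=\langle t\rangle^\sigma$ gives a weight $p_\sigma$, and we take $\|f\|_{X^\sigma}=\|f\|_{(p_\sigma)}$. Put
\[
m(\xi)=|\xi|^{\beta-2},\qquad \nu(\xi)=m+|\partial_\beta m|=|\xi|^{\beta-2}\big(1+\big|\log|\xi|\big|\big).
\]
By \eqref{I}, the suprema over $\beta\in I$ of $|\xi|^\beta/p_{s'}$ and $|\xi|\nu/p_{s-1}$ belong to $L^2$. Therefore
\begin{equation}\label{CS}
\big\||\xi|^\beta\hat f\big\|_{L^1}\le C\|f\|_{X^{s'}},\qquad \big\||\xi|\nu\hat f\big\|_{L^1}\le C\|f\|_{X^{s-1}}.
\end{equation}
In particular, an $X^s$ solution has a bounded Lipschitz velocity, and is transported by a measure-preserving flow $\Phi^\alpha_t$.

The next lemma is the weighted form of the Bona--Smith argument \cite{BS}; compare \cite{KT}.

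\begin{lemma}\label{rho}
For each $\omega_0\in X^s$ there is an increasing function $\rho\ge1$, with $\rho(t)\to\infty$, such that $p_*=\rho(|\xi|)p_s$ is admissible and $\|\omega_0\|_{(p_*)}<\infty$. For $N\ge1$ and $s-1\le\sigma\le s$,
\begin{equation}\label{interp}
\|w\|_{X^\sigma}\le CN^{\sigma-s+1}\|w\|_{X^{s-1}}+N^{\sigma-s}\rho(N)^{-1}\|w\|_{(p_*)}.
\end{equation}
\end{lemma}
\begin{proof}
Choose $N_j\ge2^j$ with $\|\Lambda(\Lambda+N_j)^{-1}\omega_0\|_{X^s}\le2^{-j}$, and set $\rho(t)=1+\sum_{j\ge1}t/(t+N_j)$. Then $0\le t\rho'\le\rho$, and the first assertion follows. For \eqref{interp}, split the frequencies at $|\xi|=N$.
\end{proof}

We use the Kato--Ponce estimate in the following form.

\begin{lemma}[\cite{KPV}]\label{KP}
If $s>1$, $2<q_1,q_2<\infty$ and $\frac1{q_1}+\frac1{q_2}=\frac12$, then
\[
\|J^s(fg)-fJ^sg\|_{L^2}\le C\big(\|\nabla f\|_{L^\infty}\|J^{s-1}g\|_{L^2}+\|J^sf\|_{L^{q_1}}\|g\|_{L^{q_2}}\big).
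\]
\end{lemma}

\begin{proposition}[{\cite[Theorem 1.1(i)]{Z1}}]\label{zl}
Let $0<\alpha\le\frac14$ and
\[
[\omega]=\|\partial_1\omega\|_{L^\infty(\HH)}+\|\min\{1,x_2\}^{2\alpha}\partial_2\omega\|_{L^\infty(\HH)}.
\]
If $\omega_0\in L^1\cap L^\infty(\HH)$ and $[\omega_0]<\infty$, the half-plane problem has a unique solution on a maximal interval $[0,T^*_\alpha)$ such that $\|\omega\|_{L^1\cap L^\infty}+[\omega]$ is locally bounded in time. If $T^*_\alpha<\infty$, then $[\omega(t)]\to\infty$ as $t\to T^*_\alpha$.
\end{proposition}

For these solutions, $u$ and $u_2/x_2$ are bounded locally in time \cite[Section 2]{Z1}. Since $\omega$ is locally Lipschitz in $\HH$, the gradient $\nabla u$ is locally H\"older continuous there. Hence $\omega$ is transported by a flow of measure-preserving $C^1$ diffeomorphisms of $\HH$.

\section{Estimates on the Nonlinear Term}\label{nonlin}

The cancellation used below is the Fourier form of the commutator structure found in \cite{CCCGW}.

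\begin{proposition}\label{tri}
Let $f,g,w\in X^s$, and let $p$ be an admissible weight with $r$ bounded. Then, with $C$ independent of $p$,
\begin{align}
\|B_\alpha(f,g)\|_{X^{s-1}}+\|\partial_\alpha B_\alpha(f,g)\|_{X^{s-1}}&\le C\|f\|_{X^s}\|g\|_{X^s},\label{e1}\\
\big|(B_\alpha(f,f),f)_{(p)}\big|&\le C\big\||\xi|^\beta\hat f\big\|_{L^1}\|f\|_{(p)}^2,\label{e2}\\
\big|(B_\alpha(f,w)+B_\alpha(w,f),w)_{X^{s-1}}\big|&\le C\|f\|_{X^s}\|w\|_{X^{s-1}}^2.\label{e3}
\end{align}
\end{proposition}
\begin{proof}
Up to a constant, $B_\alpha$ has the bilinear symbol $(\xi_1\wedge\xi_2)\,m(\xi_1)$. Let $\xi=\xi_1+\xi_2$, and let $\xi_-$ and $\xi_+$ be the shorter and the longer of $\xi_1,\xi_2$. We have $|\xi_1\wedge\xi_2|\le|\xi_-||\xi|$ and $|\xi|\le2|\xi_+|$. Also $\nu(\xi_1)\le C\nu(\xi_-)$, because $\max I<2$. By \eqref{weight},
\[
p_{s-1}(\xi)\,|\xi_1\wedge\xi_2|\,\nu(\xi_1)\le C|\xi_-|\nu(\xi_-)\,p_s(\xi_+).
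\]
Young's inequality and \eqref{CS} give \eqref{e1}. They also show that the integrals below converge absolutely.

Write $m_j=m(\xi_j)$ and $P_j=p(\xi_j)^2$. Then
\[
(B_\alpha(f,g),w)_{(p)}=c\int_{\xi_1+\xi_2+\xi_3=0}(\xi_1\wedge\xi_2)\,m_1P_3\,\hat f(\xi_1)\hat g(\xi_2)\hat w(\xi_3).
\]
On this set, $\xi_1\wedge\xi_2$ changes sign under every transposition of the three frequencies. So in \eqref{e2} we may replace the symbol by $\frac16(\xi_1\wedge\xi_2)D$, where
\[
D=\sum_{\pi\in S_3}\operatorname{sgn}(\pi)\,m_{\pi(1)}P_{\pi(3)}=(m_1-m_2)(P_3-P_2)+(m_3-m_2)(P_2-P_1).
\]
Suppose that $|\xi_1|\le|\xi_2|\le|\xi_3|$. Then $|\xi_3|-|\xi_2|\le|\xi_1|$, and hence
\[
|m_1-m_2|\le m_1,\qquad |P_3-P_2|\le C\frac{|\xi_1|}{|\xi_2|}P_2,\qquad |m_3-m_2|\le C|\xi_1||\xi_2|^{\beta-3}.
\]
Since $|\xi_1|^{2-\beta}P_1\le|\xi_2|^{2-\beta}P_2$ by \eqref{weight}, it follows that
\begin{equation}\label{symb}
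|\xi_1\wedge\xi_2|\big(|D|+|m_3-m_2|P_1\big)\le C|\xi_1|^\beta P_2+C|\xi_1|^2|\xi_2|^{\beta-2}(P_1+P_2)\le C|\xi_1|^\beta p(\xi_2)p(\xi_3).
\end{equation}
As $(\xi_1\wedge\xi_2)D$ is symmetric, Young's inequality proves \eqref{e2}.

For \eqref{e3}, take $p=p_{s-1}$ and let $\xi_1$ be the frequency of $f$. The symbol is $(\xi_1\wedge\xi_2)(m_1-m_2)P_3$. Symmetrizing in $\xi_2,\xi_3$ turns it into
\[
\tfrac12(\xi_1\wedge\xi_2)\big[(m_1-m_2)P_3-(m_1-m_3)P_2\big]=\tfrac12(\xi_1\wedge\xi_2)\big[D+(m_3-m_2)P_1\big].
\]
We may assume $|\xi_2|\le|\xi_3|$. By \eqref{symb}, the region $|\xi_1|\le|\xi_2|$ contributes at most $C\||\xi|^\beta\hat f\|_{L^1}\|w\|^2_{X^{s-1}}$.

In the remaining region, $\xi_2$ is the shortest frequency and $|\xi_1|\sim|\xi_3|$. We use \eqref{symb} with permuted indices for $D$, together with $|m_3-m_2|\le m_2$. The symbol is then at most
\[
C\big(|\xi_2|^\beta+|\xi_1||\xi_2|^{\beta-1}\big)P_1\le C\,p_s(\xi_1)\,|\xi_2|^{\beta-1}\,p_{s-1}(\xi_3).
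\]
This region contributes at most $C\|f\|_{X^s}\||\xi|^{\beta-1}\hat w\|_{L^1}\|w\|_{X^{s-1}}$. Now \eqref{CS} gives \eqref{e3}.
\end{proof}

We need the local theory with constants uniform in $\alpha$, so we include its short proof.

\begin{proposition}\label{local}
Let $2\alpha\in I$ and $\omega_0\in X^s$. There is a unique maximal solution $\omega^\alpha\in C([0,T^*_\alpha);X^s)$, and its norm is unbounded if $T^*_\alpha<\infty$. For every admissible $p$,
\begin{equation}\label{tame}
\|\omega^\alpha(t)\|_{(p)}\le\|\omega_0\|_{(p)}\exp\Big(C\int_0^t\|\omega^\alpha\|_{X^{s'}}\,\mathrm d\tau\Big).
\end{equation}
If $\|\omega^\alpha\|_{X^s},\|\omega^{\alpha_0}\|_{X^s}\le M$ on $[0,t]$, then
\begin{equation}\label{stab}
\|\omega^\alpha(t)-\omega^{\alpha_0}(t)\|_{X^{s-1}}\le CM^2te^{CMt}|\alpha-\alpha_0|.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{e1}, a solution that is continuous in $X^s$ is $C^1$ in $X^{s-1}$. This justifies the energy identities in $X^{s-1}$ and in weaker norms. For bounded $r$, \eqref{tame} follows from \eqref{e2}, \eqref{CS} and Gronwall's inequality. In general, apply this to $r/(1+r/n)$, which is again admissible, and let $n\to\infty$.

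Testing \eqref{diff} with $\ow$ in $X^{s-1}$ and using \eqref{e1} and \eqref{e3}, we get
\[
\frac{\mathrm d}{\mathrm dt}\|\ow\|_{X^{s-1}}^2\le CM\|\ow\|_{X^{s-1}}^2+CM^2|\alpha-\alpha_0|\,\|\ow\|_{X^{s-1}}.
\]
This gives \eqref{stab}. The computation applies to any two exponents in $\frac12I$. For equal exponents it gives uniqueness.

For existence, let $\Pi_N$ be the Fourier projection onto $\{|\xi|\le N\}$. Solve the ODE $\partial_t\omega_N=-\Pi_NB_\alpha(\omega_N,\omega_N)$, $\omega_N(0)=\Pi_N\omega_0$, in $\Pi_NX^s$. The solutions satisfy \eqref{tame}. On a time interval of length $c/\|\omega_0\|_{X^s}$ they are therefore bounded uniformly in $N$, both in $X^s$ and in $\|\cdot\|_{(p_*)}$.

Let $N'>N$ and $w=\omega_{N'}-\omega_N$. Since $\|(1-\Pi_N)w\|_{X^{s-1}}\le C/N$, \eqref{e1} and \eqref{e3} give
\[
\frac{\mathrm d}{\mathrm dt}\|w\|^2_{X^{s-1}}\le C\|w\|^2_{X^{s-1}}+\frac CN,\qquad \|w(0)\|_{X^{s-1}}\le\frac CN.
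\]
So $\omega_N$ is Cauchy in $C_tX^{s-1}$ and, by \eqref{interp}, in $C_tX^s$. The limit is a solution. The lower bound on the existence time gives the continuation statement.
\end{proof}

\section{Estimates on the Singular Integral for Small $\alpha$}\label{sing}

In this section $0<\beta\le\frac14$, $\omega\in L^2\cap L^\infty(\R^2)$ and $u=K*\omega$. No constant depends on $\beta$. Set
\[
a=4(1+\alpha)k=\frac2\pi+O(\alpha),\qquad E(\tau)=\frac{1-e^{-\beta\tau}}\beta.
\]
The function $E$ maps $[0,\infty)$ onto $[0,1/\beta)$, and $E'=e^{-\beta\tau}=1-\beta E$. Let $\Sigma$ be the symmetric part of $\nabla u$. Its operator norm is $|\Sigma|=\sup_{|v|=1}|v\cdot(v\cdot\nabla)u|$.

If $\omega$ is H\"older continuous near $x$ with exponent larger than $\beta$, differentiating \eqref{kernel} gives
\begin{align}
\partial_1u_1(x)&=-\frac a4\int_0^\infty\frac{\mathrm dr}{r^{1+\beta}}\int_0^{2\pi}\sin2\phi\;\omega\big(x-r(\cos\phi,\sin\phi)\big)\,\mathrm d\phi,\label{strain}\\
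(\partial_1u_2-\partial_2u_1)(x)&=-\Lambda^\beta\omega(x)=-k\beta\int_{\R^2}\frac{\omega(x)-\omega(y)}{|x-y|^{2+\beta}}\,\mathrm dy.\label{curl}
\end{align}

\begin{lemma}\label{S}
Let $\osc\omega\le2$, $\ell=e^{-L}\le1$, $2\beta\le\gamma\le1$ and $|v|=1$. Suppose that $\omega$ is $\gamma$-H\"older near $x$, and that
\[
|\omega(y)-\omega(y')|\le H\big(|y-y'|/\ell\big)^\gamma\quad\text{for }y,y'\in B(x,\ell/2)\text{ with }y-y'\parallel v.
\]
Then $|v\cdot(v\cdot\nabla)u(x)|\le e^{\beta L}(aE(L)+C)$, where $C$ depends only on $H$, $\gamma$ and $\|\omega\|_{L^2}$.
\end{lemma}
\begin{proof}
After a rotation, $v=(1,0)$ and we can use \eqref{strain}. Subtracting a constant from $\omega$ shows that the inner integral is at most $\int_0^{2\pi}|\sin2\phi|\,\mathrm d\phi=4$ in modulus. So the range $\ell<r<1$ contributes at most $a\int_\ell^1r^{-1-\beta}\mathrm dr=ae^{\beta L}E(L)$, and the range $\ell/2<r<\ell$ at most $C\ell^{-\beta}$.

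For $r<\ell/2$, the substitution $\phi\mapsto\pi-\phi$ bounds the inner integral by $CH(r/\ell)^\gamma$. This range contributes at most $CH\ell^{-\beta}/\gamma$. Finally, $r>1$ contributes at most $C\|\omega\|_{L^2}$.
\end{proof}

Given $\ell>0$, split $K=K^{\rm in}+K^{\rm out}$ with $K^{\rm in}=\chi(|z|/\ell)K$. Here $\chi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Split $u$ accordingly. From $|\nabla^jK|\le C|z|^{-1-\beta-j}$ we obtain, for $|z'|\le\ell$,
\begin{equation}\label{split}
\|K^{\rm in}(\cdot+z')-K^{\rm in}\|_{L^1}\le C|z'|^{1-\beta}\log\frac{e\ell}{|z'|},\qquad \|\nabla^2K^{\rm out}\|_{L^1}\le C\ell^{-1-\beta}.
\end{equation}
For the first bound, estimate the two terms separately on $|z|\le2|z'|$, and use the mean value theorem elsewhere.

The next lemma refines \cite[Section 2]{Z1} by keeping track of the scale and of the leading constant.

\begin{lemma}\label{half}
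Let $\omega$ be odd in $x_2$ and locally Lipschitz in $\HH$, with $|\omega|\le1$. Let $\ell=e^{-L}\le1$ and $g=\min\{1,x_2/\ell\}^\beta$. Suppose that $\ell\,|(\partial_1\omega,g\partial_2\omega)|\le H$ in $\HH$. Then, with $C$ depending only on $H$ and $\|\omega\|_{L^2}$,
\begin{align*}
\max\{|\partial_1u_1|,\,|u_2|/x_2\}&\le e^{\beta L}(aE(L)+C)&&\text{for }x_2>0,\\
|\Sigma|&\le e^{\beta L}(aE(L)+C)&&\text{for }x_2\ge\ell,\\
g^{-1}|\partial_1u_2|+g|\partial_2u_1|&\le Ce^{\beta L}&&\text{for }0<x_2\le\ell.
\end{align*}
\end{lemma}
\begin{proof}
Lemma \ref{S} with $v=(1,0)$ and $\gamma=1$ bounds $\partial_1u_1=-\partial_2u_2$. Since $u_2=0$ on $\partial\HH$, the first line follows. If $x_2\ge\ell$, then $|\nabla\omega|\le2H/\ell$ in $B(x,\ell/2)$. Lemma \ref{S} then applies for every $v$, which gives the second line.

Let $x_2\le\ell$. Both $\partial_1u_2^{\rm in}=K_2^{\rm in}*\partial_1\omega$ and $\partial_1u_2^{\rm out}$ vanish on $\partial\HH$. By \eqref{split} and $\beta\le\frac14$,
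\[
|\partial_1u_2|\le C\ell^{-1}x_2^{1-\beta}\log\frac{e\ell}{x_2}+C\ell^{-1-\beta}x_2\le C\ell^{-\beta}g.
\]
Since $\ell g\ge x_2$, we have $|\nabla\omega|\le2H/x_2$ in $B(x,x_2/2)$. Splitting \eqref{curl} at $|x-y|=x_2/2$ gives $|\Lambda^\beta\omega|\le Cx_2^{-\beta}=C\ell^{-\beta}/g$. These two bounds prove the third line.
\end{proof}

In the rest of this section, $\omega$ is odd in both variables and $0\le\omega\le1$ in $Q$. Define
\[
\lambda(r)=2a\int_{Q\cap\{|y|>r\}}\frac{y_1y_2}{|y|^{4+\beta}}\,\omega(y)\,\mathrm dy\ \ge0.
\]
The following is a version of the key lemma of Kiselev and \v Sver\'ak \cite{KS} that is uniform in $\alpha$.

\begin{lemma}\label{key}
There is an absolute constant $C$ such that, for $x\in Q$,
\[
\Big|\frac{u_1(x)}{x_1}+\lambda(x_1)\Big|\le Cx_1^{-\beta}\log\frac{e|x|}{x_1}.
\]
If $x_2\ge x_1$, the same bound holds for $|u_2(x)/x_2-\lambda(x_1)|$.
\end{lemma}
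\begin{proof}
Split $K$ at $\ell=|x|$. Both $u_j^{\rm in}$ and $u_j^{\rm out}$ vanish on $\{x_j=0\}$, so \eqref{split} gives
\[
\frac{|u_j^{\rm in}(x)|}{x_j}\le Cx_j^{-\beta}\log\frac{e|x|}{x_j},\qquad \Big|\frac{u_j^{\rm out}(x)}{x_j}-\partial_ju_j^{\rm out}(0)\Big|\le C|x|^{-\beta}.
\]
Since $\partial_2K_2=-\partial_1K_1=\frac a2z_1z_2|z|^{-4-\beta}$, we have $\partial_ju_j^{\rm out}(0)=(-1)^j\lambda(|x|)+O(|x|^{-\beta})$. Finally, $0\le\lambda(x_1)-\lambda(|x|)\le ax_1^{-\beta}\log(|x|/x_1)$.
\end{proof}

For $0<\eps<R$, put $\tau=\log(R/x_1)$ and
\[
\Omega_{\eps,R}=\big\{x:\ \eps\le x_1\le R,\ \ 0<x_2\le x_1(1+E(\tau))\big\}.
\]

\begin{lemma}\label{mass}
There is an absolute constant $C_*$ such that, if $\omega=1$ on $\Omega_{\eps,R}$, then
\begin{equation}\label{star}
\lambda(x_1)-\lambda(R)\ge x_1^{-\beta}\big(aE(\tau)-C_*\big)\qquad\text{for }\eps\le x_1\le R.
\end{equation}
\end{lemma}
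\begin{proof}
Let $x_1\le r\le R$ and $G=1+E(\log(R/r))$. A point $r(\cos\phi,\sin\phi)\in Q$ lies in $\Omega_{\eps,R}$ if $\cos\phi\ge\max\{\eps/r,1/G\}$. Hence
\[
\lambda(x_1)-\lambda(R)\ge a\int_{x_1}^R\Big(1-\frac{\eps^2}{r^2}-\frac1{G^2}\Big)\frac{\mathrm dr}{r^{1+\beta}}.
\]
The first term gives $ax_1^{-\beta}E(\tau)$. Since $E(t)\ge\frac12\min\{t,1/\beta\}$, we have $G^{-2}\le4(1+\log(R/r))^{-2}+4\beta^2$. So the other two terms are at most $Cx_1^{-\beta}$ in modulus.
\end{proof}

\section{Proof of Main Theorems}\label{proofs}

\subsection{Proof of Theorem \ref{th1}}

Let $2\alpha\in I$, $h=|\alpha-\alpha_0|$ and $M_0=\sup_{[0,T]}\|\omega^{\alpha_0}\|_{X^s}$. Suppose that $T_1\le T$, $T_1<T^*_\alpha$, and $\|\ow\|_{X^{s'}}\le1$ on $[0,T_1]$. By \eqref{tame}, for every admissible $p$,
\begin{equation}\label{unif}
\|\omega^\alpha(t)\|_{(p)}\le e^{C(M_0+1)T}\|\omega_0\|_{(p)}\quad\text{on }[0,T_1].
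\end{equation}
Taking $p=p_s$ and using \eqref{stab}, we obtain \eqref{lip} on $[0,T_1]$. By interpolation,
\[
\|\ow\|_{X^{s'}}\le\|\ow\|_{X^{s-1}}^{s-s'}\|\ow\|_{X^s}^{1-s+s'}\le Ch^{s-s'}\le\tfrac12
\]
for $h\le\delta$, with $\delta$ independent of $T_1$. A continuity argument and Proposition \ref{local} now show that $T^*_\alpha>T$, and that \eqref{lip} and \eqref{unif} hold on $[0,T]$.

By \eqref{unif} with $p=p_*$, the norm $\|\ow\|_{(p_*)}$ is bounded uniformly in $t$ and $\alpha$. Fix $\kappa>0$ and apply \eqref{interp} with $N=\kappa/h$. For small $h$ this gives
\[
h^{\sigma-s}\sup_{[0,T]}\|\ow\|_{X^\sigma}\le C\kappa^{\sigma-s+1}+\frac{C\kappa^{\sigma-s}}{\rho(\kappa/h)}.
\]
Letting $h\to0$ and then $\kappa\to0$ proves \eqref{little}. \qed

\subsection{Proof of Theorem \ref{th2}}

We place small bumps in a region where the velocity depends nontrivially on $\alpha$. Separating bumps by nearby flows is a device known from results on non-uniform dependence on the data; see \cite{In}.

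\emph{Step 1: the datum.} Let $V_\alpha f$ be the first component of $\partial_\alpha U_\alpha f$. By \eqref{CS} and dominated convergence, $\|V_\alpha f\|_{L^\infty}\le C\|f\|_{X^{s-1}}$, and $V_\alpha f(x)$ is jointly continuous in $(\alpha,f,x)$. The kernel $(k'/k-2\log|z|)K_1(z)$ of $V_\alpha$ does not vanish identically on $\{|z|>2\}$. We can therefore choose $\theta\in C_c^\infty(\{|x|>2\})$ and $d\in(0,1)$ with $V_{\alpha_0}\theta\ge2$ on $B(0,d)$.

Take disjoint balls $B(z_j,d_j)\subset B(0,d)$, $j\ge1$. Choose $r_j>0$ so small that, with $h_j=jr_j$,
\[
2j^2r_j\le d_j,\qquad \eta(h_j)\le4^{-j}.
\]
Fix a nonzero $\varphi\in C_c^\infty(B(0,1))$ with $\varphi\ge0$, and set
\[
\omega_0=\theta+\sum_{j\ge1}\varphi_j,\qquad \varphi_j(x)=\kappa\,2^{-j}r_j^{s-1}\varphi\Big(\frac{x-z_j}{r_j}\Big).
\]
Then $\|\varphi_j\|_{X^s}\le C\|\varphi_j\|_{H^s\cap L^1}\le C\kappa2^{-j}$. We fix $\kappa>0$ so small that $V_{\alpha_0}\omega_0\ge1$ on $B(0,d)$.

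\emph{Step 2: the flows separate.} Let $\alpha=\alpha_0+h$ and $Y=\Phi_t^\alpha-\Phi_t^{\alpha_0}$. We have
\[
u^\alpha-u^{\alpha_0}=U_\alpha\ow+\int_{\alpha_0}^\alpha\partial_{\alpha'}U_{\alpha'}\omega^{\alpha_0}\,\mathrm d\alpha'.
\]
By \eqref{CS} and \eqref{lip}, the first term is $O(th)$ and the second is $O(h)$ in $L^\infty$. The velocities are uniformly Lipschitz, so $|Y|\le Cth$. Consequently
\[
\partial_tY_1(t,x)=\int_{\alpha_0}^\alpha\big(V_{\alpha'}\omega^{\alpha_0}(t)\big)\big(\Phi^{\alpha_0}_t(x)\big)\,\mathrm d\alpha'+O(th).
\]
By continuity there is $t_0>0$ such that, for $t\le t_0$ and small $h$,
\begin{equation}\label{sep}
\tfrac12th\le Y_1(t,x)\le|Y(t,x)|\le Cth\qquad\text{for }x\in B(0,d).
\end{equation}
Decreasing $t_0$, we may assume that both flows and their inverses are $2$-Lipschitz. Then, on the ball $B(\Phi^\alpha_t(z_j),d_j/2)$, the solution $\omega^\alpha(t)$ equals $\varphi_j\circ(\Phi_t^\alpha)^{-1}$. This function is supported in $B(\Phi_t^\alpha(z_j),2r_j)$. The same statements hold for $\alpha_0$.

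\emph{Step 3: the lower bounds.} Fix $t\in(0,t_0]$. Take $\zeta\in C_c^\infty(B(\Phi_t^{\alpha_0}(z_4),8r_4))$ with $\zeta=x_1$ on the concentric ball of radius $4r_4$. Since $d_4\ge32r_4$, for small $h$ we have
\[
\int\ow(t)\,\zeta\,\mathrm dx=\int Y_1(t,x)\varphi_4(x)\,\mathrm dx\ge\frac{th}2\int\varphi_4\,\mathrm dx.
\]
This proves the first assertion.

Now let $h=h_j$ and $z=\Phi^\alpha_t(z_j)$, and fix an integer $n>s$. By \eqref{sep}, the distance from $z$ to $\Phi_t^{\alpha_0}(z_j)$ lies between $tjr_j/2$ and $Cjr_j$, while $d_j\ge2j^2r_j$. So for large $j$ we have $\ow(t)=\varphi_j\circ(\Phi_t^\alpha)^{-1}$ on $B(z,(4n+2)r_j)$.

Let $\Delta_v^n$ be the $n$-th forward difference with step $v=(4r_j,0)$. Then $|\Delta^n_v\ow|=|\ow|$ on $B(z,2r_j)$. Since $|e^{iv\cdot\xi}-1|^n\le C|v|^\sigma|\xi|^\sigma$, we obtain
\[
c\,2^{-j}r_j^s=\|\varphi_j\|_{L^2}\le\|\Delta_v^n\ow(t)\|_{L^2}\le Cr_j^\sigma\|\ow(t)\|_{H^\sigma}.
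\]
Thus $\|\ow(t)\|_{H^\sigma}\ge c\,2^jj^{-1}\eta(h_j)h_j^{s-\sigma}$, which proves the second assertion. \qed

\subsection{Proof of Theorem \ref{th3}}

By the scaling $\omega\mapsto c\,\omega(x,ct)$, we may assume $\osc\omega_0=2$. Fix $0<\gamma<\min\{1,s-1\}$, so that $H^s\subset W^{1,2/(1-\gamma)}\subset C^\gamma$. Let $0<\beta\le\min\{\gamma/2,1/4\}$, and put
\[
L(t)=\int_0^t\|\Sigma\|_{L^\infty}\,\mathrm d\tau .
\]
The flow and its inverse are $e^{L(t)}$-Lipschitz, so $|\omega(y,t)-\omega(y',t)|\le C(e^{L}|y-y'|)^\gamma$. The oscillation and the $L^2$ norm of $\omega$ are conserved. Lemma \ref{S} therefore gives
\[
\frac{\mathrm d}{\mathrm dt}E(L)=e^{-\beta L}L'\le aE(L)+C_0,\qquad\text{hence}\qquad E(L(t))\le\frac{C_0}a(e^{at}-1),
\]
with $C_0$ independent of $\alpha$. The last expression reaches $1/\beta$ at the time
\begin{equation}\label{tstar}
t_*=\frac1a\log\Big(1+\frac a{C_0\beta}\Big)=\frac\pi2\log\frac1\alpha+O(1).
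\end{equation}

Suppose that $T^*_\alpha<t_*$. Then $L$ is bounded on $[0,T^*_\alpha)$. So are $\|\omega\|_{C^\gamma}$ and $\|\nabla\omega\|_{L^{2/(1-\beta)}}$, because $\omega$ is transported. By Lemma \ref{S} and \eqref{curl}, $\|\nabla u\|_{L^\infty}$ is bounded as well.

The function $J^s\omega$ solves the transport equation with velocity $u$ and source $-[J^s,u]\cdot\nabla\omega$. The Hardy--Littlewood--Sobolev inequality gives $\|J^su\|_{L^{2/\beta}}\le C_\beta\|\omega\|_{H^s}$. By Lemma \ref{KP}, the $L^2$ norm of the source is therefore at most
\[
C_\beta\big(\|\nabla u\|_{L^\infty}+\|\nabla\omega\|_{L^{2/(1-\beta)}}\big)\|\omega\|_{H^s}.
\]
Gronwall's inequality bounds $\|\omega\|_{H^s}$ on $[0,T^*_\alpha)$. This contradicts Proposition \ref{local}, applied with $\alpha_0=\alpha$. Hence $T^*_\alpha\ge t_*$. \qed

\medskip
The same estimates show that Theorem \ref{th1} needs a low-frequency condition at $\alpha_0=0$.

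\begin{proposition}\label{escape}
There are a nonzero $\omega_0\in\bigcap_sH^s$ and $t_0>0$ such that, for $0<t\le t_0$, $\omega^\alpha(t)\rightharpoonup0$ in $L^2$ as $\alpha\to0+$. In particular, $\omega^\alpha(t)$ has no strong limit in $L^2$.
\end{proposition}
\begin{proof}
Let $\omega_0\ge0$ be smooth and supported in $\{x_2\le-|x_1|,\ |x|\ge2\}$. Let it equal $b(x/|x|)/(|x|\log|x|)$ for large $|x|$, with $b\not\equiv0$ smooth. The preceding proof bounds $\|\nabla u^\alpha\|_{L^\infty}$ on $[0,1]$ uniformly for small $\alpha$. So there is $t_0>0$ such that $|\Phi^\alpha_t(x)-\Phi^\alpha_t(0)-x|\le|x|/2$ for $t\le t_0$. Then
\[
u_1^\alpha(\Phi^\alpha_t(0),t)=\int K_1\big(\Phi_t^\alpha(0)-\Phi_t^\alpha(x)\big)\omega_0(x)\,\mathrm dx\ge c\int\frac{\omega_0(x)}{|x|^{1+\beta}}\,\mathrm dx\longrightarrow\infty
\]
as $\alpha\to0$. Hence $\Phi_t^\alpha$ sends each bounded set to infinity. Since the flow preserves measure, both claims follow.
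\end{proof}

\subsection{Proof of Theorem \ref{th4}}

\emph{Part} (i). We may assume $\|\omega_0\|_{L^\infty}=1$. For a constant $C_0$ to be chosen, define $L$ by
\[
L'=e^{\beta L}(aE(L)+C_0),\qquad L(0)=0.
\]
It is finite on $[0,t_*)$, with $t_*$ as in \eqref{tstar}. Put
\[
\ell=e^{-L},\qquad g=\min\{1,x_2/\ell\}^\beta,\qquad Z=(\partial_1\omega,g\partial_2\omega),\qquad H(t)=\ell\|Z\|_{L^\infty(\HH)}.
\]
Then $H(0)\le H_0:=\|\nabla\omega_0\|_{L^\infty}$.

Along almost every trajectory, $\frac{\mathrm d}{\mathrm dt}\nabla\omega=-(\nabla u)^T\nabla\omega$. At almost every time with $x_2\ge\ell$, this gives $\frac{\mathrm d}{\mathrm dt}|Z|\le|\Sigma||Z|$. When $x_2<\ell$, it gives
\begin{align*}
\dot Z_1&=-\partial_1u_1\,Z_1-g^{-1}\partial_1u_2\,Z_2,\\
\dot Z_2&=-g\,\partial_2u_1\,Z_1+\partial_1u_1\,Z_2+\beta\big(u_2/x_2+L'\big)Z_2 .
\end{align*}
In both cases, Lemma \ref{half} and $\beta E\le1$ yield
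\begin{equation}\label{Z}
\frac{\mathrm d}{\mathrm dt}\big(\ell|Z|\big)\le e^{\beta L}\big(C_1(H(t))-(1-\beta)C_0\big)\,\ell|Z|.
\end{equation}
Here $C_1$ is a nondecreasing function that does not depend on $\alpha$ or $C_0$. Choose $C_0=2C_1(H_0+1)$.

On compact subintervals of $[0,\min\{t_*,T^*_\alpha\})$ the function $H$ is bounded. By \eqref{Z}, it therefore satisfies $H(t')\le e^{C'(t'-t)}H(t)$ for $t<t'$ and some finite $C'$. Also by \eqref{Z}, $H$ does not increase while $H\le H_0+1$. Hence $H\le H_0$ on $[0,\min\{t_*,T^*_\alpha\})$. Since $[\omega]\le2He^L$, Proposition \ref{zl} gives $T^*_\alpha\ge t_*$.

\medskip
\emph{Part} (ii). Only the upper bound remains. By uniqueness, $\omega$ stays odd in $x_1$. So $Q$ is invariant and $0\le\omega\le1$ there. We take $\alpha$ so small that $a\ge\frac12$, and write $\psi(y)=1+\log(1+y)$.

\emph{Step 1: the constants.} Suppose that \eqref{star} holds with $C_*+1$ in place of $C_*$. We call this the \emph{relaxed inequality}. By Lemma \ref{key}, there is then an absolute constant $C_2$ such that, for $x\in\Omega_{\eps,R}$ and $E=E(\tau)$,
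\begin{align}
-u_1/x_1&\ge\lambda(R)+x_1^{-\beta}\big(aE-C_2\psi(E)\big),\label{b1}\\
u_2/x_2&\ge\lambda(R)+x_1^{-\beta}\big(aE-C_2\psi(E)\big)&&\text{if }x_2\ge x_1,\label{b2}\\
-u_1/x_1&\le\lambda(R)+C_2R^{-\beta}&&\text{if }x_1=R.\label{b3}
\end{align}
Choose $E_0$ such that $y/2>2C_2\psi(y)$ for $y\ge E_0$, and let $A=9C_2(1+E_0)\psi(E_0)$. Choose $y_0\ge1$ such that $2A\psi(y)\le y/4$ for $y\ge y_0$. Set $\eps_0=e^{-2y_0}$. From now on $\beta\max\{E_0,y_0\}\le\frac12$.

The solution of
\[
y'=ay-2A\psi(y),\qquad y(0)=y_0,
\]
increases, and reaches $1/\beta$ at the time
\[
S_*=\int_{y_0}^{1/\beta}\frac{\mathrm dy}{ay-2A\psi(y)}\le\int_{y_0}^{1/\beta}\Big(\frac1{ay}+\frac{4A\psi(y)}{a^2y^2}\Big)\mathrm dy\le\frac\pi2\log\frac1\alpha+C.
\]
We claim that $T^*_\alpha\le S_*$. Suppose not. Then on $[0,S_*]$ we have $\omega\le Nx_1$ in $Q$, and hence $\lambda\le N'$, for some finite $N$ and $N'$.

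\emph{Step 2: the barrier.} The function $\lambda(r)=\lambda(r,t)$ is continuous, and locally Lipschitz in $r>0$. Define $R$ and a new clock $S$ by
\[
R'/R=-\lambda(R)-AR^{-\beta},\quad R(0)=1,\qquad S(t)=\int_0^tR^{-\beta}\,\mathrm dt'\ge t.
\]
Since $-R'/R\le(N'+A)S'$, the function $R$ stays positive up to the time $t_1\le S_*$ at which $S(t_1)=S_*$. For $t<t_1$, define $L(t)$ by $E(L(t))=y(S(t))$, and set
\[
\eps=Re^{-L},\qquad \Omega(t)=\Omega_{\eps(t),R(t)}.
\]
Then $L'=\eps^{-\beta}\big(aE(L)-2A\psi(E(L))\big)$, and $\eps(t)\to0$ as $t\to t_1$. Moreover $L(0)\le2y_0$ and $x_1(1+\log(1/x_1))\le1$. So $\Omega(0)\subset[\eps_0,1]\times(0,1]$, where $\omega_0=1$.

\emph{Step 3: trajectories cannot enter.} Assume the relaxed inequality at a time $t<t_1$. We check that trajectories cross each of the three sides of $\Omega(t)$ in $\HH$ strictly outwards, corners included.

On $x_1=R$, \eqref{b3} and $A>C_2$ give $u_1/x_1>R'/R$.

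On $x_1=\eps$ we use $R^{-\beta}\le\eps^{-\beta}$, $\psi\ge1$ and \eqref{b1}:
\[
-\frac{\eps'}\eps=\lambda(R)+AR^{-\beta}+L'\le\lambda(R)+\eps^{-\beta}\big(aE(L)-A\psi(E(L))\big)<-\frac{u_1}{x_1}.
\]

On the top side, put $\vartheta=E'(\tau)/(1+E(\tau))\in(0,1]$, and note that $R^{-\beta}=x_1^{-\beta}(1-\beta E)$. By \eqref{b1}, \eqref{b2} and $\lambda\ge0$, along a trajectory we have
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\log\frac{x_2}{x_1(1+E(\tau))}
&=\frac{u_2}{x_2}-(1-\vartheta)\frac{u_1}{x_1}-\vartheta\frac{R'}R\\
&\ge x_1^{-\beta}\Big(aE-2C_2\psi(E)+A\frac{(1-\beta E)^2}{1+E}\Big).
\end{align*}
If $E\ge E_0$, the bracket is positive by the choice of $E_0$. If $E\le E_0$, it is positive because its last term is at least $A/(4(1+E_0))>2C_2\psi(E_0)$.

\emph{Step 4: conclusion.} Suppose that the relaxed inequality holds on $[0,t]$. By Step 3, a trajectory followed backwards from a point of $\Omega(t)$ stays in the moving region until time $0$. Hence $\omega(t)=1$ on $\Omega(t)$. Lemma \ref{mass} then gives \eqref{star} itself at time $t$, so by continuity the relaxed inequality persists a little longer.

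The relaxed inequality is a closed condition, and it holds at $t=0$ by Lemma \ref{mass}. It therefore holds on all of $[0,t_1)$. For every $t<t_1$ we conclude that
\[
1=\omega\big((\eps(t),\eps(t)),t\big)\le N\eps(t).
\]
This is impossible, since $\eps(t)\to0$ as $t\to t_1$. Hence $T^*_\alpha\le S_*\le\frac\pi2\log\frac1\alpha+C$. \qed

\end{document}
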